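\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Curves of rational maps with a periodic critical point]
{Euler characteristics and genera of curves of rational maps
with a periodic critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Rational maps with a periodic critical point}
A rational map $f\colon\CP^1\to\CP^1$ of degree $d\ge2$ is called
\emph{bicritical} if it has exactly two critical points. Each of them
then has local degree $d$, and every quadratic map is of this kind.
We mark one critical point $c$ and call the other one \emph{free}.
Two pairs $(f,c)$ are \emph{equivalent} if they are conjugate by a
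M\"obius transformation.

For $n\ge3$, the classes of pairs in which $c$ has exact period $n$ form
a smooth affine curve $V_{d,n}$. The curve $V_{2,n}$ is the critically
marked form of Milnor's curve $\operatorname{Per}_n(0)$, see \cite{M1,R}.
It is a long-standing problem to describe the topology of these curves.
Below we find their Euler characteristics for all $d$ and $n$, and we
bound from below the genus and the gonality of each irreducible component.

Let $\mu$ and $\varphi$ be the functions of M\"obius and Euler.
For $j\ge1$ and $q\ge2$ put
$$
e_j=\frac{d^{j-1}-1}{d-1},\qquad
\nu_q(j)=[q\mid j]+(d-1)\sum_{0<i<j,\ q\mid i}d^{\,j-1-i},
$$
where $[q\mid j]$ is $1$ if $q$ divides $j$ and $0$ otherwise.
Note that $\nu_q(j)=0$ for $q>j$. Put
\begin{equation}\label{I}
I(j,k)=e_{j+1}e_{k+1}-\frac{d+1}2
\Bigl(e_je_k+\sum_{q\ge2}\varphi(q)\nu_q(j)\nu_q(k)\Bigr).
\end{equation}

\begin{theorem}\label{main}
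For all $d\ge2$ and $n\ge3$,
\begin{equation}\label{chi}
\chi(V_{d,n})=\frac1{d+1}\sum_{m\mid n}\mu\Bigl(\frac nm\Bigr)
\Bigl(d\,e_m-(d-1)\frac nm\sum_{j=1}^{m-1}I(j,m-j)\Bigr).
\end{equation}
\end{theorem}

The genus and the gonality of an irreducible curve are understood as those
of its smooth completion. The added points are called \emph{punctures}.

\begin{theorem}\label{comp}
Suppose that the number
$$
A=\frac{(d-1)(n-3)-3}{d+1}
$$
is nonnegative. Then every irreducible component of $V_{d,n}$ has genus at
least $\frac12\bigl(3+(2n-3)A\bigr)$ and gonality greater than $1+A/2$.
In particular, every component has genus at least two.
\end{theorem}

For quadratic maps the hypothesis reads $n\ge6$, and the gonality is
greater than $n/6$. The hypothesis is sharp: if $A<0$, then the genus is at
most one (Sec.~2.1). Nothing is assumed about the irreducibility of
$V_{d,n}$.

We only estimate the number of punctures. Consequently, \eqref{chi} gives
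the asymptotics of the genus (Theorem~\ref{asymp}), but not its exact value.

\subsection{A normal form}
Suppose that $c$ is not fixed. Put $c$ at $\infty$ and the free critical
point at $0$. Then $f$ is a M\"obius function of $z^d$ with a finite value
at $\infty$, and a rescaling of $z$ brings it to the form
\begin{equation}\label{nf}
f(z)=a+\frac1{z^d-b},\qquad (a,b)\in\C^2.
\end{equation}
We write $z_j=f^j(\infty)$, so that $z_1=a$. For $n\ge2$ let
$W_n\subset\C^2$ be the set of parameters for which $\infty$ has exact
period $n$. It is a smooth closed curve (Lemma~\ref{smooth}).

\begin{lemma}\label{quot}
For $n\ge3$ the curve $V_{d,n}$ is the quotient of $W_n$ by a free action
of the cyclic group of order $d+1$.
\end{lemma}

\begin{proof}
A conjugation between two maps \eqref{nf} that respects the marking is a
rescaling. We have
$$
\xi^{-1}f(\xi z)=\xi^{-1}a+\frac{\xi^{-d-1}}{z^d-\xi^{-d}b}.
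$$
Hence $\xi^{d+1}=1$, and the action is $(a,b)\mapsto(\xi^{-1}a,\xi b)$.
It is free away from the origin, and the origin belongs to $W_2$.
\end{proof}

\subsection{Outline of the proof}
We construct a holomorphic $1$-form $\eta$ on $W_n$ and count its zeros and
poles. It vanishes at those parameters for which the free critical point
belongs to the marked cycle. The number of such parameters is a sum of
intersection numbers of plane curves, and these turn out to be the numbers
\eqref{I}.

Both this count and the poles of $\eta$ are governed by the behavior of $f$
as $a\to\infty$. We treat a puncture as a single map over the field of
Puiseux series. On one scale this map looks like a rotation of a finite
order $q$. On a smaller scale its $q$th iterate looks like a map with a
parabolic fixed point. There may be a third scale, on which some iterate
looks like a polynomial $y^d+c$.

The order of $\eta$ at a puncture depends on a sum of inverse derivatives
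along the cycle. The delicate point is that the cycle can come very close
to the critical point many times, so that the terms of the sum might be
large, or might cancel. We show that all the terms are bounded, and that
the limit of the sum is a product of factors, one for each scale. Each
factor is nonzero by a transversality statement over $\C$.

\subsection{Previous research}
The curves $V_{2,n}$ were studied by Rees \cite{R} and Milnor \cite{M1},
and their branches at infinity by Stimson \cite{S}. The moduli space of
bicritical maps is described in \cite{M2}. Ramadas and Silversmith
\cite{RS} determined the topology of $V_{d,4}$ and $V_{2,5}$ by means of
compactified Hurwitz spaces.

For cubic polynomials with a periodic critical point, the Euler
characteristic was found by Bonifant, Kiwi and Milnor \cite{BKM}. The plan
of computing the orders of a $1$-form from Puiseux series is theirs. In
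that setting the punctures are counted by an algorithm of DeMarco and
Schiff \cite{DS}.

The rotation and the parabolic limit of a degenerating quadratic map appear
in \cite{S,E1,D}, and the dynamics over Puiseux series was analyzed by Kiwi
\cite{K}. For bicritical maps see \cite{NP}. Kiwi and Rees \cite{KR}
counted the quadratic maps with both critical points in one cycle.
Section~4 follows their method and extends the count to all degrees. As far
as we remember, a relation between this count and $\chi(V_{2,n})$ was
announced in lectures of Kiwi. We know of no written proof, but we claim no
priority for the statement of Theorem~\ref{main} when $d=2$. To our
knowledge, the formula for general $d$ and Theorem~\ref{comp} (including
its quadratic case) are new.

The use of quadratic differentials in Section~3 goes back to Thurston
\cite{DH} and, in the presence of parabolic points, to Epstein \cite{E2}.
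Lemma~\ref{gleason} is Gleason's argument. The passage from gonality to
bounds for periods over function fields is as in the work of Doyle and
Poonen \cite{DP} on dynatomic curves.

\section{Calculations}

\subsection{Small periods}
Formula \eqref{I} is symmetric in $j$ and $k$, and it gives
$$
I(1,k)=e_{k+1},\qquad I(2,2)=d(d+1),\qquad I(2,3)=(d+1)(d^2+1).
$$
Therefore
$$
\chi(V_{d,3})=2-d,\qquad \chi(V_{d,4})=3d-2d^2,\qquad
\chi(V_{d,5})=(4-3d)(d^2+1).
$$
For quadratic maps the first values are as follows.
$$
\begin{array}{c|cccccccc}
n&3&4&5&6&7&8&9&10\\ \hline
\chi(V_{2,n})&0&-2&-10&-28&-86&-210&-530&-1228
\end{array}
$$
According to \cite{RS}, the curve $V_{d,4}$ has genus $(d-1)(d-2)/2$ and
$d^2$ punctures, while $V_{2,5}$ has genus one and ten punctures. Both
results agree with these values.

The curve $V_{d,3}$ is rational: if the cycle is placed at $0,1,\infty$,
then the position of the free critical point determines the map. The other
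cases with $A<0$ are $(d,n)=(2,4),(3,4),(2,5)$, of genera $0,1,1$.

\subsection{Large periods}

\begin{theorem}\label{asymp}
For fixed $d$, the sum of the genera of the components of $V_{d,n}$ equals
$c_d\,n\,d^n+O(d^n)$, where
$$
c_d=\frac1{4d^2}\Bigl(\frac{2d+1}{d+1}
-(d-1)^3\sum_{q\ge2}\frac{\varphi(q)}{(d^q-1)^2}\Bigr).
$$
In particular, $c_2=0.09379\ldots$
\end{theorem}

\begin{proof}
The number $\nu_q(j)$ differs from $(d-1)d^{j-1}/(d^q-1)$ by at most $1$,
and it vanishes for $q>j$. Substituting this in \eqref{I} we get
$$
I(j,k)=\frac{2(d+1)}{d-1}\,c_d\,d^{j+k}+O(d^{\max(j,k)}).
$$
The proper divisors of $n$ contribute $O(n^2d^{n/2})$ to \eqref{chi}.
Hence $-\chi(V_{d,n})=2c_d\,n\,d^n+O(d^n)$. By Lemma~\ref{punct} there are
at most $e_n$ punctures, and so at most $e_n$ components.
\end{proof}

\subsection{Maps over number fields and function fields}

\begin{corollary}
Let $A\ge0$, and let $k$ be a number field. The bicritical maps of degree
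$d$ defined over $k$ that have a critical point of exact period $n$ fall
into finitely many conjugacy classes over $\C$. In particular, this holds
for quadratic rational maps and every $n\ge6$.
\end{corollary}

\begin{proof}
If the periodic critical point is defined over $k$, then the invariants
$a^{d+1}$, $ab$, $b^{d+1}$ belong to $k$, and we get a $k$-point of
$V_{d,n}$. A curve of genus at least two has finitely many points over any
number field \cite{F}, so Theorem~\ref{comp} applies. Otherwise the two
critical points are Galois conjugate, and both have period $n$. By
Lemma~\ref{sep}, this condition does not hold identically on any component,
so it defines a finite set.
\end{proof}

\begin{corollary}
Let $(f,c)$ be a nonisotrivial marked bicritical map of degree $d$ over the
function field of a complex curve of gonality $k$. If $c$ has exact period
$n$, then $(d-1)(n-3)<3+2(d+1)(k-1)$. For $d=2$ this means $n<6k$.
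\end{corollary}

\begin{proof}
We may assume that $A\ge0$. The curve dominates a component of $V_{d,n}$,
and the gonality of this component is then at most $k$. Thus $k>1+A/2$.
\end{proof}

\section{Transversality}

\subsection{The equations}
The map \eqref{nf} lifts to the homogeneous map
$$
(P,Q)\mapsto\bigl(a(P^d-bQ^d)+Q^d,\ P^d-bQ^d\bigr),
$$
which takes nonzero vectors to nonzero vectors for all $(a,b)$. Let
$(P_j,Q_j)$ and $(P_j^*,Q_j^*)$ be the $j$th images of $(1,0)$ and $(0,1)$.
These are polynomials in $a$ and $b$, and $z_j=P_j/Q_j$. The equations
$$
Q_j=0,\qquad P_j=0,\qquad Q_j^*=0
$$
mean, respectively, that $f^j(\infty)=\infty$, $f^j(\infty)=0$ and
$f^j(0)=\infty$. We have $(P_1,Q_1)=(a,1)$, $(P_1^*,Q_1^*)=(1-ab,-b)$ and
$e_{j+1}=de_j+1$. Induction gives the following statement.

\begin{lemma}\label{degrees}
For $j\ge1$, the polynomials $Q_j$, $P_j$, $Q_j^*$ have degrees $e_j$,
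$e_j$, $e_{j+1}$ in $b$. Their leading coefficients are $\pm1$, $\pm a$,
$\pm1$.
\end{lemma}

\subsection{Quadratic differentials}
For a rational map $f$ and a meromorphic quadratic differential $\Theta$ on
the sphere, let $f_*\Theta$ be the sum of the pullbacks of $\Theta$ by the
branches of $f^{-1}$. Its poles lie among the critical values and the
images of the poles of $\Theta$. If $\Theta$ has at most simple poles on a
fiber, then $f_*\Theta$ has at most a simple pole at the image point. The
residue of $\Theta$ at a simple pole is a cotangent vector. A nonzero
quadratic differential has at least four poles, counted with multiplicity.

\begin{lemma}\label{thurston}
Let $f_*\Theta=\Theta\ne0$, and let all the finite poles of $\Theta$ be
simple. Suppose that either the pole at $\infty$ is at most simple, or it
is at most double and $f(z)=z+O(1)$ as $z\to\infty$. Then $f^*\Theta$ is a
nonzero constant multiple of $\Theta$.
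\end{lemma}

\begin{proof}
The density $f_*|\Theta|-|f_*\Theta|$ is nonnegative. Its integral over the
disc $\Delta=\{|z|<\rho\}$ equals
$\int_{f^{-1}\Delta}|\Theta|-\int_\Delta|\Theta|$. In the first case
$|\Theta|$ is integrable, and the difference tends to zero as
$\rho\to\infty$. In the second case $f^{-1}\Delta\subset\{|z|<\rho+C\}$ for
a constant $C$, and the difference is at most $O(1/\rho)$. So the density
vanishes. Hence the summands of $f_*\Theta$ have the same argument at a
general point. It follows that the meromorphic function
$f^*f_*\Theta/\Theta$ takes positive values, and so it is constant.
\end{proof}

\subsection{Smoothness}

\begin{lemma}\label{smooth}
The differential $\dd Q_n$ does not vanish on the curve $Q_n=0$. This curve
is the disjoint union of the closed curves $W_m$ with $m\mid n$, $m\ge2$.
\end{lemma}

\begin{proof}
Consider a point of $W_m$. In the coordinate $w=1/z$ we have
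$f^m(w)=w_m+O(w^2)$, where $w_m=Q_m/P_m$. By induction,
$w_{km}=w_m(1+O(w_m))$. So near this point $Q_n$ is $Q_m$ times a unit, and
it suffices to prove that $\dd w_m\ne0$.

Suppose that $\dd w_m=0$. Let $v$ be a holomorphic vector field on the
sphere. The family $f_s=\exp(sv)\circ f$ is conjugate, by rescalings
depending holomorphically on $s$, to a family of the form \eqref{nf}.
Therefore the derivative of $f_s^m(\infty)$ at $s=0$ vanishes. Choose a
covector $\omega_m\ne0$ at $z_m=\infty$, and let $\omega_i$ be its pullback
to $z_i$ by $f^{m-i}$. The vanishing means that
$\sum_{i=1}^m\omega_i(v(z_i))=0$ for all $v$. By Serre duality, there is a
quadratic differential $\Theta$ with at most simple poles at the points
$z_i$, with residues $\omega_i$, and with no other poles.

If $z_i$ is not critical, then the residue of $f_*\Theta$ at $z_{i+1}$ is
$\omega_{i+1}$. Thus $f_*\Theta-\Theta$ has at most simple poles at the two
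critical values and no other poles, so it is zero. By Lemma~\ref{thurston},
$f^*\Theta$ has a pole at the critical point $z_m$. But its order there is
at least $-d+2(d-1)\ge0$, a contradiction.
\end{proof}

\subsection{Two limit families}
For $T\in\C$ consider the map
\begin{equation}\label{G}
G(y)=T+\frac{d\,y^d}{(y+1)^d-y^d}.
\end{equation}
It is bicritical of degree $d$, with critical points $0$ and $-1$. It has
$d-1$ simple finite poles, and $G(y)=y+O(1)$ at infinity. Since $\infty$ is
a parabolic fixed point, Fatou's theorem \cite[\S10]{M3} shows that
\emph{at least one of the points $0$, $-1$ has an infinite forward orbit}.

\begin{lemma}\label{parab}
Suppose that there is $m\ge1$ such that $G^m(0)$ is either $0$ or a finite
pole of $G$, and take the least such $m$. Then
$$
\sigma=\sum_{k=0}^{m-1}\frac1{(G^k)'(T)}\ne0.
$$
\end{lemma}

\begin{proof}
The orbit of $0$ is finite, so it does not contain $-1$. Hence the points
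$y_k=G^k(0)$, $1\le k\le m$, are distinct, those with $k<m$ are not
critical, and $\sigma$ is defined. Suppose that $\sigma=0$. Then $m\ge2$,
and
$$
\Theta=\sum_{k=1}^m\frac{\dd y^2}{(G^{k-1})'(T)\,(y-y_k)}
$$
has at most a double pole at $\infty$. The differentials $G_*\Theta$ and
$\Theta$ have the same residues at $y_2,\dots,y_m$, and the same
coefficient of $\dd y^2/y^2$ at infinity. So their difference has at most
simple poles at $\infty$ and at the two critical values, and no other
poles. Hence it vanishes, and by Lemma~\ref{thurston} the differentials
$G^*\Theta$ and $\Theta$ have the same poles. But $y_2$ has $d$ distinct
preimages. All of them are poles of $G^*\Theta$, and only $y_1$ is a pole
of $\Theta$.
\end{proof}

\begin{lemma}\label{gleason}
Let $p(y)=c_1y^d+c_0$ be a complex polynomial of degree $d$ for which $0$
has exact period $l$. Then $\sum_{k=0}^{l-1}1/(p^k)'(c_0)\ne0$.
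\end{lemma}

\begin{proof}
After a rescaling, $c_1=1$. Then $c_0$ is an algebraic integer. The product
of the sum with $(p^{l-1})'(c_0)$ has the form $1+d\alpha$, where $\alpha$
is an algebraic integer. Such a number is not zero.
\end{proof}

\section{The maps at infinity}

\subsection{Puiseux series}
Let $K$ be the completed algebraic closure of $\C((1/a))$. Its absolute
value is trivial on $\C$, and $|a|>1$. Put $\deg u=\log|u|/\log|a|$. If
$|u|\le1$, then $\bar u\in\C$ denotes the reduction of $u$. The fibers of
the reduction are called \emph{classes}. We write $u\sim v$ if
$|u-v|<|v|$.

We use the following standard facts, see \cite{B}. Let $h$ be a nonconstant
rational function over $K$ without poles in a disc $D$ of radius $\rho$.
\begin{itemize}
\item The image $h(D)$ is a disc. If its radius is $\rho'$, then
$|h(u)-h(v)|\le(\rho'/\rho)|u-v|$ on $D$.
\item The preimage in $D$ of a closed disc contained in $h(D)$ is a finite
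union of closed discs, each of which is mapped onto it.
\item If $h'$ has no zeros in $D$, then $h(u)-h(v)\sim h'(w)(u-v)$ for all
$u\ne v$ and $w$ in $D$. (This uses that the residue characteristic is
zero.) We then call $h$ a \emph{similarity} on $D$.
\end{itemize}
Also, if a polynomial has integral coefficients and nonzero reduction, then
the number of its roots in a class equals the multiplicity of the
corresponding root of the reduction.

Regard \eqref{nf} as a map over $K$ depending on $b\in K$. Put
$$
\delta=a^{-d-1},\qquad \gamma=1-\frac b{a^d},\qquad
\eps=|\delta|,\qquad r=\sqrt\eps,
$$
and introduce the coordinate $x$ by $z=a(1+\delta/x)$. The map becomes
$$
F(x)=\gamma-1+\Bigl(1+\frac\delta x\Bigr)^d.
$$
The marked critical point is $0$. Its orbit is $x_0=0$, $x_1=\infty$,
$x_2=\gamma,\dots$ The free critical point is $-\delta$, with the image
$\gamma-1$. The function $F(1/w)$ is a similarity on the disc $|w|<1/\eps$.
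Thus $F$ maps $\{|x|>\eps\}\cup\{\infty\}$ bijectively onto
$\{|x-\gamma|<1\}$, and
\begin{equation}\label{outer}
F(x)-\gamma\sim d\,\delta/x\qquad\text{for }\eps<|x|<\infty.
\end{equation}
When we speak of the roots of $Q_j$, $P_j$ or $Q_j^*$, we mean the roots in
$K$, with multiplicities. We specify them either by $b$ or by $\gamma$.

\subsection{The rotation}
Fix $\sqrt\delta$. Suppose that $|\gamma|\le r$, and let $\beta$ be the
reduction of $\gamma/\sqrt\delta$. In homogeneous coordinates with
$\zeta=x/\sqrt\delta=X/Y$, the map $F$ is
\begin{equation}\label{lift}
(X,Y)\mapsto\Bigl(\frac\gamma{\sqrt\delta}X^d+
\frac{(X+\sqrt\delta\,Y)^d-X^d}{\sqrt\delta},\ X^d\Bigr).
\end{equation}
This reduces to $X^{d-1}(\beta X+d\,Y,\ X)$, that is, to the M\"obius map
$R(\zeta)=\beta+d/\zeta$. We have
$$
\zeta_i:=R^i(0)=\frac{u_i}{u_{i-1}},\qquad\text{where }
u_0=0,\quad u_1=1,\quad u_{i+1}=\beta u_i+d\,u_{i-1}.
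$$
The polynomial $u_i(\beta)$ is a rescaled Chebyshev polynomial. Its roots
are the numbers $2\sqrt{-d}\cos(\pi p/i)$ with $0<p<i$, and they are simple.

We say that $\beta$ has \emph{order} $q$ if $0$ has exact period $q$ under
$R$. For each $q\ge2$ there are $\varphi(q)$ such numbers, and $u_i$
vanishes at them exactly when $q\mid i$. In this case $R^q$ has at least
three fixed points, so it is the identity. The order is $2$ only for
$\beta=0$.

\begin{lemma}\label{roots}
{\rm1)} All the roots of $Q_j$ and $P_j$, and exactly $e_j$ roots of
$Q_j^*$, satisfy $|\gamma|\le r$. The other roots of $Q_j^*$ satisfy
$|\gamma|=1$.

{\rm2)} For every root with $|\gamma|\le r$, the number $\beta$ has a
finite order. Each of the three polynomials has $\nu_q(j)$ roots with a
given $\beta$ of order $q$.
\end{lemma}

\begin{proof}
Let $|\gamma|>r$. By \eqref{outer}, the disc $|x-\gamma|<|\gamma|$ is
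mapped into itself. It contains $x_2$ and contains no critical point, so
$\gamma$ is not a root of $Q_j$ or $P_j$. If, in addition, $|\gamma|\ne1$,
then $|\gamma-1|\ge1$, and the disc contains $F(\gamma-1)$ as well. Then
$\gamma$ is not a root of $Q_j^*$.

Now apply \eqref{lift} $j-1$ times to the vectors $(1,0)$ and
$(\gamma-1,\sqrt\delta)$, which represent the critical values. We obtain
pairs $(X_j,Y_j)$ and $(X_j^*,Y_j^*)$ of polynomials in
$\gamma/\sqrt\delta$ with integral coefficients. By induction, both pairs
reduce to
$$
\pm H_j\cdot(u_j,u_{j-1}),\qquad
H_j=\prod_{0<i<j}u_i^{(d-1)d^{j-1-i}}.
$$
The change of coordinate from $z$ to $\zeta$ does not involve $b$. Hence,
up to factors in $K^*$, the polynomials $Q_j$, $P_j$, $Q_j^*$ are $X_j$,
$X_j+\sqrt\delta\,Y_j$, $X_j^*$. Each of them reduces to $\pm H_ju_j$,
which proves 2). It also shows that all three have the same number of roots
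with $|\gamma|\le r$. For $Q_j$ this number is $e_j$.
\end{proof}

Fix $\beta$ of order $q$. Since $H_q(\beta)\ne0$ and $\beta$ is a simple
root of $u_q$, the function $\gamma\mapsto x_q$ is an isometry on the disc
of parameters with this $\beta$. The reduction of its derivative is
\begin{equation}\label{kappa}
\kappa=\frac{\dd\zeta_q}{\dd\beta}=\sum_{i=2}^q(R^{q-i})'(\zeta_i)\ne0.
\end{equation}

\subsection{The parabolic map}
We keep $\beta$ of order $q$. Let $B_i$ be the set of points $x$ for which
$x/\sqrt\delta$ reduces to $\zeta_i$. Thus $B_0=B_q=\{|x|<r\}$ and
$B_1=\{|x|>r\}\cup\{\infty\}$. The map $F$ takes $B_1$ bijectively onto
$B_2$. For $2\le i<q$ it takes $B_i$ isometrically onto $B_{i+1}$, and its
derivative there reduces to $R'(\zeta_i)$. The identity
$$
R^{q-2}(\beta+d/\zeta)=R^{-1}(\zeta)=d/(\zeta-\beta)
$$
shows that $(R^{q-2})'(\beta)=1$. Consequently $(F^{q-2})'\sim1$ on $B_2$,
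and
\begin{equation}\label{theta}
F^{q-1}(1/w)=x_q+d\,\delta\,\theta(w),\qquad \theta(w)\sim w,
\end{equation}
where $\theta$ is a similarity on the disc $|w|<1/r$.

Put $D_0=\{|x|\le\eps\}$, $D_1=\{|x|\ge1\}\cup\{\infty\}$, and
$D_i=F^{i-1}(D_1)$ for $2\le i\le q$. On $D_0$ we use the coordinate
$y=x/\delta$. A class in $D_0$ is called an \emph{exit} if $\bar y$ is a
finite pole of \eqref{G}, that is, if $(\bar y+1)^d=\bar y^d$.

\begin{lemma}\label{structure}
Let $\gamma$ be a root of $Q_j$, $P_j$ or $Q_j^*$ with $|\gamma|\le r$, and
let $q$ be the order of $\beta$.

{\rm1)} We have $|x_q|\le\eps$ and $D_q=D_0$. The complement of
$D_0\cup\dots\cup D_{q-1}$ is mapped into itself.

{\rm2)} On each exit, $F$ is a similarity onto the disc $|x|<1$.

{\rm3)} The other classes of $D_0$ are mapped into $D_1$. Let $g$ be the
map $F^q$ on these classes, written in the coordinate $y$. Then $g$ and
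$g'$ reduce to $G$ and $G'$, where $T$ is the reduction of $x_q/\delta$.

{\rm4)} For $0<|y|<1$ we have $g(y)-g(0)\sim d\,y^d$ and
$g'(y)\sim d^2y^{d-1}$.
\end{lemma}

\begin{proof}
For $\eps<|x|<r$, formulas \eqref{outer} and \eqref{theta} give
$F^q(x)-x_q\sim x$. Suppose that $|x_q|>\eps$. By \eqref{theta}, both
critical points $c$ satisfy $F^q(c)\sim x_q$. By induction
$F^{kq}(c)\sim kx_q$, while the other iterates lie outside $B_0$. So no
critical point is ever mapped to a critical point, contrary to the choice
of $\gamma$. Hence $|x_q|\le\eps$, and $D_q=D_0$ by \eqref{theta}.

The map $F$ takes the complement of $D_0$ bijectively onto the complement
of $D_1$, and it takes $D_i$ onto $D_{i+1}$ for $0<i<q$. This proves 1).

On an exit, $1+1/y$ runs over the class of a $d$th root of unity, which
gives 2). On the other classes the expression
$$
w=\frac1{F(\delta y)}=\frac{y^d}{(y+1)^d-(1-\gamma)y^d}
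$$
has a denominator of absolute value $1$. So $|w|\le1$, and
$g(y)=x_q/\delta+d\,\theta(w)$. The coefficient of $w^k$ in $\theta$ has
absolute value at most $r^{k-1}$, so the series $\theta$ reduces to $w$.
Assertions 3) and 4) follow.
\end{proof}

\begin{lemma}\label{sep}
{\rm1)} A root of $P_j$ and a root of $Q_k^*$ with the same $\beta$ have
different values of $T$.

{\rm2)} For a root of $Q_n$, the class $\bar y=-1$ contains no periodic
points. In particular, the free critical point is not periodic, and
$|z_j|\ge|a|$ for all $j$.
\end{lemma}

\begin{proof}
If the $G$-orbit of a class never reaches $\infty$, then the points of this
class visit $D_0$ exactly at the moments divisible by $q$, and their
classes follow the $G$-orbit. So for a root of $P_j$ the $G$-orbit of $0$
reaches $\infty$ or $-1$. For a root of $Q_k^*$ the $G$-orbit of $-1$
reaches $\infty$ or $0$. If both happen for the same $T$, then both
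critical orbits of $G$ are finite, contrary to Fatou's theorem.

For a root of $Q_n$, the $G$-orbit of $0$ reaches $\infty$ or returns to
$0$. So the $G$-orbit of $-1$ is infinite, and a point of the class
$\bar y=-1$ never returns to that class. Finally, this class is precisely
the disc $|z|<|a|$.
\end{proof}

\subsection{Intersection numbers}

\begin{lemma}\label{inter}
$\dim\C[a,b]/(P_j,Q_k^*)=I(j,k)$.
\end{lemma}

\begin{proof}
Since $\pm Q_k^*$ is monic in $b$, the dimension equals the degree in $a$
of the resultant. By Lemma~\ref{degrees}, the resultant is
$$
\pm a^{e_{k+1}}\prod(b-b^*)=\pm a^{e_{k+1}}\prod a^d(\gamma-\gamma^*),
$$
where $\gamma$ runs over the roots of $P_j$ and $\gamma^*$ over those of
$Q_k^*$. The powers of $a$ contribute $e_{k+1}(1+de_j)=e_{j+1}e_{k+1}$.

If $|\gamma^*|=1$, then $|\gamma-\gamma^*|=1$. By Lemma~\ref{roots} there
are $e_je_k$ other pairs, and $\sum_q\varphi(q)\nu_q(j)\nu_q(k)$ of them
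have a common $\beta$. For different values of $\beta$ we have
$|\gamma-\gamma^*|=r$. For a common $\beta$ we have
$|\gamma-\gamma^*|=r^2$, because $\gamma\mapsto x_q$ is an isometry and the
values of $T$ differ. Since $\deg\sqrt\delta=-(d+1)/2$, we obtain
\eqref{I}.
\end{proof}

Let $Z$ be a union of components of $W_n$. It is defined by a factor of
$Q_n$ that is monic in $b$. Let $N(Z)$ be the degree of this factor in $b$,
and call its roots the \emph{roots of $Z$}. They are the Puiseux expansions
of $b$ at the punctures of $Z$. The function $a$ has a pole at every
puncture, and a pole of order $k$ accounts for $k$ roots. Hence the number
of zeros of a regular function $u$ on $Z$ is the sum of $\deg u$ over the
roots of $Z$.

The functions $z_1,\dots,z_{n-1}$ are regular on $Z$. Let $\tau(Z)$ be the
number of zeros of their product, with multiplicities. By Lemma~\ref{sep},
this number is finite, and
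\begin{equation}\label{lower}
\tau(Z)\ge(n-1)N(Z).
\end{equation}

\begin{lemma}\label{count}
For $n\ge2$,
$$
N(W_n)=\sum_{m\mid n}\mu\Bigl(\frac nm\Bigr)e_m,\qquad
\tau(W_n)=\sum_{m\mid n}\mu\Bigl(\frac nm\Bigr)\frac nm
\sum_{j=1}^{m-1}I(j,m-j).
$$
\end{lemma}

\begin{proof}
Put $W_1=\varnothing$. Lemmas~\ref{degrees} and~\ref{smooth} give
$e_n=\sum_{m\mid n}N(W_m)$. Modulo $P_j$ the polynomial $Q_j$ is
invertible, and $Q_n\equiv Q_j^{d^{n-j}}Q_{n-j}^*$. Therefore
$(P_j,Q_{n-j}^*)=(P_j,Q_n)$, and $I(j,n-j)$ is the number of zeros of $z_j$
on the smooth curve $Q_n=0$. On $W_m$ the function $z_j$ depends only on
$j$ modulo $m$, and it is identically $\infty$ if $m\mid j$. Thus
$$
\sum_{j=1}^{n-1}I(j,n-j)=\sum_{m\mid n}\frac nm\,\tau(W_m).
$$
Both formulas now follow by M\"obius inversion.
\end{proof}

\section{A differential on the curve}

\subsection{Definition and zeros}
The function $\Phi=z_{n-1}^d-b=1/(z_n-a)$ is holomorphic near $W_n$ and
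vanishes on $W_n$. By Lemma~\ref{smooth}, $\dd\Phi\ne0$ there. So
$\dd a/\Phi_b=-\dd b/\Phi_a$ is a holomorphic $1$-form on $W_n$ without
zeros. Put
$$
\eta=\Pi\,\frac{\dd a}{\Phi_b},\qquad
\Pi=d\,z_{n-1}^{d-1}\prod_{i=1}^{n-2}f'(z_i).
$$
We have $f'(z)=-d\,z^{d-1}/(z^d-b)^2$, and $z_i^d\ne b$ on $W_n$ for
$1\le i\le n-2$. Thus $\Pi$ is $(z_1\cdots z_{n-1})^{d-1}$ times an
invertible function, and $\eta$ has $(d-1)\tau(Z)$ zeros on $Z$.

Let us pass to the coordinate $x$. Put
$$
\Lambda_i=(F^{i-2})'(x_2),\qquad S=\sum_{i=2}^n\frac1{\Lambda_i}.
$$
We have $\Phi=a^dx_n$ and $\partial F/\partial\gamma=1$. The chain rule
gives $\Phi_b=-\partial x_n/\partial\gamma=-\Lambda_nS$. Further, $\Pi$ is
the derivative at $z=a$ of the function
$z\mapsto a^dF^{n-2}\bigl((z^d-b)/a^d\bigr)$, so
$\Pi=d\,a^{d-1}\Lambda_n$. Hence
\begin{equation}\label{eta}
\eta=-\frac{\dd(a^d)}S.
\end{equation}

\subsection{The order at a puncture}

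\begin{lemma}\label{unit}
For every root of $W_n$ we have $|S|=1$.
\end{lemma}

\begin{proof}
We treat the three scales in turn.

\smallskip
1. \emph{The rotation.} By Lemma~\ref{structure}, the marked cycle lies in
the union of the discs $D_i$. Let $0=t_0<t_1=q<\dots<t_M=n$ be the moments
at which it visits $D_0$, and put $y_k=x_{t_k}/\delta$. If $y_k$ is not in
an exit, then the orbit goes on through $D_1,\dots,D_q$. If $y_k$ is in an
exit, then it goes on through $D_s,\dots,D_q$ for some $s\ge2$. In both
cases we denote by $g$ the map $F^{t_{k+1}-t_k}$ near $y_k$, written in the
coordinate $y$. By Lemma~\ref{sep}, $\bar y_k\ne-1$. Therefore
\begin{equation}\label{gprime}
|g'(y_k)|=\begin{cases}
|y_k|^{d-1}&\text{if }|y_k|<1,\\
1/\eps&\text{if $y_k$ is in an exit},\\
1&\text{otherwise}.
\end{cases}
\end{equation}

Put $L_k=g'(y_1)\cdots g'(y_{k-1})$ for $1\le k\le M$. Since
$\Lambda_q\sim1$, we have $\Lambda_{t_k}\sim L_k$. Let $S_k$ be the part of
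$S$ with $t_{k-1}<i\le t_k$. A term of $S_k$ with $x_i\in D_s$,
$2\le s\le q$, satisfies
$$
1/\Lambda_i\sim(R^{q-s})'(\zeta_s)/L_k.
$$
A term with $x_i\in D_1$ is smaller in absolute value than the next one,
since $|F'|\le\eps$ on $D_1$. In view of \eqref{kappa},
\begin{equation}\label{block}
|S_k|\le1/|L_k|,\qquad\text{and}\qquad
S_k\sim\kappa/L_k\ \text{ if $y_{k-1}$ is not in an exit}.
\end{equation}

\smallskip
2. \emph{The parabolic map.} Let $U$ be the class $|y|<1$. Let $m\ge1$ be
the first index for which $y_m$ lies in $U$ or in an exit. Then
$\bar y_k=G^k(0)$ for $k\le m$, and Lemma~\ref{parab} provides a number
$\sigma\ne0$.

Suppose that $y_m\in U$. Then $|g^m(y)-y_m|=|y|^d$ on $U$. If $y_m\ne0$,
then $g^m$ maps the disc $|y|\le|y_m|$ into a subdisc not containing $0$,
which is impossible since $0$ is periodic. So $y_m=0$ and $m=M$. By
\eqref{block}, $S$ reduces to $\kappa\sigma\ne0$.

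Suppose now that $y_m$ is in an exit. Let $0=k_0<k_1<\dots<k_l=M$ be the
indices with $y_k\in U$. Put $w_s=y_{k_s}$, and put $\lambda_s=L_{k_s+1}$
for $0\le s<l$. Thus $\lambda_0=1$. After each visit to $U$, the classes of
the orbit repeat $G(0),\dots,G^m(0)$. Hence $k_{s+1}>k_s+m$, and
$$
L_{k_s+k}\sim\lambda_s\,(G^{k-1})'(T)\qquad\text{for }1\le k\le m.
$$
By \eqref{gprime}, $|L_k|>|\lambda_s|$ for $k_s+m<k\le k_{s+1}$. So
\eqref{block} gives
$$
\sum_{k_s<k\le k_{s+1}}S_k\sim\frac{\kappa\sigma}{\lambda_s}.
$$
It remains to prove that $|\lambda_s|\ge1$ for all $s$, and that
$\sum_{s<l}1/\lambda_s$ has a nonzero reduction.

\smallskip
3. \emph{The returns to $U$.} Pull $U$ back along the cycle from $w_{s+1}$
to $g(w_s)$. The intermediate classes contain no critical points, so by
Lemma~\ref{structure} each step is a similarity. We obtain an open disc in
$g(U)$ that contains $g(w_s)$, and an iterate $\psi_s$ that is a similarity
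of this disc onto $U$. Put $h_s=\psi_s\circ g$. Then $h_s(w_s)=w_{s+1}$,
and
\begin{equation}\label{ratio}
\lambda_s/\lambda_{s-1}=\psi_{s-1}'\bigl(g(w_{s-1})\bigr)\,g'(w_s).
\end{equation}

Fix $i$ with $0<i<l$. Put $\rho=|w_i|$ and $E=\{|y|\le\rho\}$. Let $j<i$ be
the last index with $w_j\in E$; it exists because $w_0=0$. Put $E_i=E$. For
$s=i-1,\dots,j$, let $E_s$ be the disc of $h_s^{-1}(E_{s+1})$ that contains
$w_s$.

No disc $E_s$ strictly contains $E$. Indeed, otherwise an iterate of $F$
would be a strict contraction of $E_s$ into itself with two distinct
periodic points, $0$ and $w_i$. It follows that $E_j\subset E$, and that
$E_s$ is disjoint from $E$ for $j<s<i$. Therefore
$$
H=h_{i-1}\circ\dots\circ h_{j+1}\circ\psi_j
$$
is a similarity of $g(E_j)$ onto $E$. The radius of $g(E_j)$ equals
$\rho/|H'|$, and it is at most the radius $\rho^d$ of $g(E)$. By
\eqref{ratio},
\begin{equation}\label{monotone}
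|\lambda_i/\lambda_j|=|H'|\,\rho^{d-1}\ge1.
\end{equation}
Induction on $i$ now shows that $|\lambda_i|\ge1$ for all $i$. If
$|\lambda_i|>1$ for all $i>0$, then $\sum1/\lambda_s$ reduces to $1$, and
we are done.

Suppose that $|\lambda_i|=1$ for some $i>0$. Then \eqref{monotone} is an
equality. So $g(E_j)=g(E)$, and therefore $E_j=E$. Thus $p=H\circ g$ is an
iterate of $F$ that maps $E$ onto itself, and $p'(0)=0$.

The disc $E$ is the same for all such $i$. Indeed, suppose that there are
two of them, of radii $\rho<\rho'$. A common iterate maps each onto itself
and has zero derivative at $0$. Its Taylor series on the larger disc shows
that the image of the smaller disc has radius at most $\rho^2/\rho'<\rho$,
a contradiction.

Put $k=i-j$. Before a point of $E$ returns to $E$, it visits $U$ exactly in
the discs $E_{j+1},\dots,E_{i-1}$, which are disjoint from $E$. Since
$w_0\in E$, we conclude that $w_s\in E$ exactly when $k\mid s$. In
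particular $k\mid l$, and $|\lambda_s|>1$ unless $k\mid s$. For $k\mid s$
and $0<s<l$, formula \eqref{ratio} gives
$$
\lambda_s/\lambda_{s-k}=H'\bigl(g(w_{s-k})\bigr)\,g'(w_s)\sim p'(w_s).
$$
We have $|p'|\le1$ on $E$, while $|\lambda_s|\ge1$. So all these
derivatives have absolute value $1$. By assertion 4) of
Lemma~\ref{structure}, in the coordinate $y/w_i$ the map $p$ reduces to a
polynomial $\bar p(y)=c_1y^d+c_0$ of degree $d$. We have just seen that $0$
has exact period $l/k$ under $\bar p$. Hence $\sum1/\lambda_s$ reduces to
$$
\sum_{s=0}^{l/k-1}\frac1{(\bar p^{\,s})'(c_0)},
$$
which is not zero by Lemma~\ref{gleason}.
\end{proof}

\subsection{The Euler characteristic}

\begin{lemma}\label{euler}
For every union $Z$ of components of $W_n$,
$$
\chi(Z)=d\,N(Z)-(d-1)\tau(Z).
$$
\end{lemma}

\begin{proof}
Let $Z$ have $s$ punctures. By \eqref{eta} and Lemma~\ref{unit}, at a
puncture where $a$ has a pole of order $k$, the form $\eta$ has a pole of
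order $dk+1$. The numbers $k$ add up to $N(Z)$. So the degree of the
divisor of $\eta$ on the completion of $Z$ is $(d-1)\tau(Z)-d\,N(Z)-s$.
On the other hand, this degree equals $-\chi(Z)-s$.
\end{proof}

Theorem~\ref{main} follows from Lemmas~\ref{quot}, \ref{count}
and~\ref{euler}.

\subsection{The components}
Let $n\ge3$, let $C$ be an irreducible component of $V_{d,n}$, and let $Z$
be its preimage in $W_n$. Put $N=N(Z)$.

\begin{lemma}\label{punct}
The curve $C$ has at most $N-1$ punctures, and $N\ge2n-3$.
\end{lemma}

\begin{proof}
The functions $\gamma$ and $\delta$ are invariant under the cyclic group,
so they descend to $C$. There $\delta$ has degree $N$, and its zeros are
exactly the punctures. Suppose that all the roots of $Z$ have $q=2$. Then
$|\gamma|=|x_2|\le\eps$ by Lemma~\ref{structure}, that is,
$|a^d-b|\le|a|^{-1}$. So the regular function $a^d-b$ vanishes at all the
punctures of $Z$, and hence identically. This is impossible for $n\ge3$.
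Thus there is a puncture with $q\ge3$. At this puncture $\gamma^2/\delta$
has the finite nonzero value $\beta^2$, so $\delta$ has a zero of even
order. The first assertion follows.

The number of ramification points of the function $a$ on $Z$, with
multiplicities, is $N-\chi(Z)$. By Lemma~\ref{euler} and \eqref{lower},
$$
N-\chi(Z)=(d-1)(\tau(Z)-N)\ge(d-1)(n-2)N.
$$
Since $Z$ is smooth, the same number is the degree of the discriminant of
its equation. This is the sum of $\deg(b-b')$ over the ordered pairs of
distinct roots. By Lemma~\ref{roots}, each summand is at most
$d-(d+1)/2=(d-1)/2$. Hence $N-1\ge2(n-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
Let $g(C)$ be the genus of $C$. Lemmas~\ref{quot}, \ref{euler},
\ref{punct} and inequality \eqref{lower} give
$$
2g(C)-2\ge\frac{(d-1)(n-1)-d}{d+1}\,N-(N-1)=AN+1.
$$
Since $A\ge0$ and $N\ge2n-3$, this proves the bound for the genus.

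Let $h$ be a nonconstant function of degree $k$ on $C$. The function field
of $C$ is generated by $a^{d+1}$ and $ab$. So for a general $s\in\C$ it is
generated by $h$ and $u=a^{d+1}+s\,ab$. The function $u$ is regular on $C$,
and $|ab|=|a|^{d+1}$ at all the roots. Hence $u$ has degree at most $N$.
The pair $(h,u)$ maps $C$ birationally onto a curve in $\CP^1\times\CP^1$,
and the adjunction formula gives $g(C)\le(k-1)(N-1)$. Together with
$2g(C)>AN$, this yields $k>1+A/2$.
\end{proof}

\end{document}
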